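\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Ulrich bundles of minimal rank on abelian threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a general polarized abelian threefold of type $(d_1,d_2,d_3)$
with $d_2$ even carries an Ulrich bundle of rank 3.
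If moreover $3 \nmid d_2$, the ranks of Ulrich bundles on a very general
such threefold are exactly the positive multiples of 3.
We also give an exponential lower bound for the rank in higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an abelian variety of dimension $n$ over $\C$, and let $H$ be an
ample line bundle of type $(d_1,\dots,d_n)$, where $d_1 \mid \cdots \mid d_n$.
We call a nonzero vector bundle $E$ on $X$ an \emph{Ulrich bundle} if
\begin{equation*}
H^*(X,E \otimes H^{-j})=0 \quad (1 \leq j \leq n).
\end{equation*}
For very ample $H$, this is the usual notion.
Eisenbud and Schreyer \cite{ES} asked whether an embedded projective variety
carries an Ulrich sheaf, and what the smallest rank of such a sheaf is.
For elliptic curves the smallest rank is 1.
Beauville \cite{Be} proved that every embedded abelian surface has an Ulrich
bundle of rank 2, which is the minimum when the Picard number is 1.
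In higher dimension, Mondal and Barik \cite{MB} constructed bundles with the
weaker ACM property. Products of elliptic curves with product polarizations
have Ulrich line bundles, but these do not deform to a general abelian variety.
To our knowledge, the smallest rank was not known for a very general abelian
variety of any type in dimension $n \geq 3$.

Our main result answers the question for threefolds with
$d_2 \equiv \pm 2 \pmod 6$.

\begin{thm}[{Theorem \ref{thm:exist} and Corollary \ref{cor:ranks}}]\label{thm:main}
Let $(X,H)$ be a polarized abelian threefold of type $(d_1,d_2,d_3)$.
Assume that $d_2$ is even.
\begin{enumerate}
\item[(1)]
If $(X,H)$ is general, then it has an Ulrich bundle of rank $3$.
\item[(2)]
If $(X,H)$ is very general and $3 \nmid d_2$, then it has an Ulrich bundle of
rank $r>0$ if and only if $3 \mid r$.
\end{enumerate}
\end{thm}

For example, the smallest rank is 3 for a very general principally polarized
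abelian threefold embedded by $|4\Theta|$.
We do not determine the smallest rank for the remaining types.
For very general $(X,H)$, our results show that it is 2 or 3 if $6 \mid d_2$,
at most 6 if $d_3$ is even, and at most 12 in all cases.

The necessary condition in (2) is the case $n=p=3$ of the next statement.
It comes from integrality, as do the restrictions in \cite{ES} on the ranks of
Ulrich bundles on Veronese varieties.

\begin{prop}[{Proposition \ref{prop:lower}}]
Let $E$ be an Ulrich bundle of rank $r$ on a very general $(X,H)$ of dimension
$n \geq 2$. Then $r$ is divisible by every prime $p$ such that
$\sqrt{n}<p \leq n$ and $p \nmid (n+1)d_{p-1}$.
In particular $r \geq e^{(1-o(1))n}/d_{n-1}$ as $n \to \infty$.
\end{prop}

Thus the rank grows at least exponentially for the types $(1,\dots,1,d)$ and
for any fixed multiple of a principal polarization.

The main work is the proof of Theorem \ref{thm:main} (1).
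We start from a two-term complex of sums of line bundles on the cube of an
elliptic curve. None of these line bundles survives a general polarized
deformation, so we cancel their obstructions against each other by adding higher
terms to the differential. To leading order, this asks for a critical point of
a cubic polynomial, a finite dimensional form of the holomorphic Chern--Simons
functional (cf. \cite{Th}). After imposing invariance under four translations,
we can find a critical point explicitly. We lift it by a version of Kuranishi's
method \cite{Ku}, working with flat superconnections as in \cite{Bl}.
Six obstructions remain, and they vanish for Hodge theoretic reasons, in the
spirit of semiregularity \cite{BF}. A finite group of symmetries was used by
Markman \cite{Ma} in a similar way, to reduce the obstruction space of a sheaf
on a special abelian variety.

In section \ref{sect:pre}, we treat isogenies and prove the lower bound.
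In section \ref{sect:product}, we introduce the complex and solve the leading
order equation. In section \ref{sect:deform}, we lift the solution and prove
Theorem \ref{thm:main}.

\section{Preliminaries.}\label{sect:pre}

We also write $H$ for $c_1(H)$. Two ample line bundles with the same class are
translates of each other. Hence the existence of an Ulrich bundle of a given
rank depends only on the class of $H$.

\subsection{Isogenies and families}

\begin{lem}\label{lem:isogeny}
\begin{enumerate}
\item[(1)]
Let $\phi:X' \to X$ be an isogeny. If $(X,H)$ has an Ulrich bundle of rank $r$,
then so does $(X',\phi^*H)$.
If $(X',\phi^*H)$ has one of rank $r$, then $(X,H)$ has one of rank $r\deg \phi$.
If $\phi^*E$ is Ulrich for $\phi^*H$, then $E$ is Ulrich for $H$.
\item[(2)]
Fix a type. If Ulrich bundles of rank $r$ exist for all points of a nonempty
open subset of the Siegel space, then they exist for a general $(X,H)$ of this
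type.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\phi_*{\mathcal O}_{X'}=\bigoplus_{\eta} \eta$, where $\eta$ runs
over the finite kernel of $\Pic^0(X) \to \Pic^0(X')$.
If $E$ is Ulrich, then $E \otimes \alpha$ is Ulrich for $\alpha$ in a nonempty
Zariski open subset of $\Pic^0(X)$. For a general $\alpha$, all
$E \otimes \alpha \otimes \eta$ are therefore Ulrich, and so is
$\phi^*(E \otimes \alpha)$. The other claims follow from the projection formula.

(2) Take a family of pairs $(X,H)$ over an irreducible variety dominating the
moduli space. By relative Quot schemes and semicontinuity, the locus where an
Ulrich bundle of rank $r$ exists is a countable union of constructible sets.
It has an interior point in the Euclidean topology, so one of these sets is
Zariski dense.
\end{proof}

\subsection{Chern characters of Ulrich bundles}

For a very general $(X,H)$, every Hodge class of degree $2k$ is a rational
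multiple of $H^k$ (Mattuck's theorem, see \cite[Chap. 17]{BL}).

\begin{prop}\label{prop:lower}
Let $E$ be an Ulrich bundle of rank $r$ on a very general $(X,H)$ of dimension
$n \geq 2$. If $p$ is a prime with $\sqrt{n}<p \leq n$ and
$p \nmid (n+1)d_{p-1}$, then $p \mid r$.
In particular $r \geq e^{(1-o(1))n}/d_{n-1}$.
\end{prop}

\begin{proof}
We write $\ch_k(E)=rb_kH^k/k!$ with $b_k \in \Q$.
The Hilbert polynomial of $E$ vanishes at $-1,\dots,-n$, so Riemann--Roch gives
$$
\sum_{k=0}^n \binom{n}{k}b_k t^k=\prod_{j=1}^n(1+jt).
$$
Chern characters on a torus are integral, by the K\"{u}nneth formula in
$K$-theory. In a symplectic basis, $H^k/k!$ is $d_1 \cdots d_k$ times a
primitive class. Hence $rb_kd_1 \cdots d_k \in \Z$.

We write $n=qp+s$ with $0 \leq s<p$. Then $0<q<p$ and $s \leq p-2$.
Modulo $p$, the product above is $(1-t^{p-1})^q\prod_{j=1}^s(1+jt)$, whose
coefficient of $t^{p-1}$ is $-q \not\equiv 0$.
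On the other hand, $\binom{n}{p-1} \equiv \binom{s}{p-1}=0$ by Lucas' theorem.
Hence $p$ divides the denominator of $b_{p-1}$.
Since $p \nmid d_1 \cdots d_{p-1}$, we get $p \mid r$.
It follows that $(n+1)d_{n-1}r \geq \prod_{\sqrt{n}<p \leq n}p$, and the prime
number theorem gives the last claim.
\end{proof}

\section{A complex on the cube of an elliptic curve.}\label{sect:product}

\subsection{The complex}

Let $C$ be an elliptic curve and $L$ a line bundle of degree 2 on $C$.
We give $L$ a Hermitian metric with translation invariant curvature.
We set $U:=H^0(C,L)$, and take a basis $e^1,e^2$ of $U$ and the dual basis
$w_1,w_2$ of $U^*$.
On $X_0:=C^3$, let $L_i$ and $e_i^a$ be the pull-backs of $L$ and $e^a$ from the
$i$-th factor, where $i \in \Z/3\Z$. We set $H:=L_1 \otimes L_2 \otimes L_3$,
which has type $(2,2,2)$. For $\{i,j,k\}=\{1,2,3\}$, we set
$$
P_i:=L_j^{-1} \otimes L_k^{-1},\quad Q_i:=L_i^{-1} \otimes U^*,\quad
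P:=\bigoplus_i P_i,\quad Q:=\bigoplus_i Q_i.
$$
Let $V:=P \oplus Q$ be graded with $P$ in degree $-1$ and $Q$ in degree $0$.
Since $c_1(L_i)^2=0$,
\begin{equation}\label{eq:ch}
\ch(Q)-\ch(P)=3-H^2/2.
\end{equation}

The group $K:=C[2]$ acts diagonally on $X_0$ by translations.
We lift two generators of $K$ to unitary involutions of $L$.
They anticommute and generate the Heisenberg group of order 8, which acts
irreducibly on $U$ \cite[Chap. 6]{BL}. Its center acts trivially on $V$.
Hence $K$ acts on $V$, and it preserves the Chern connection $\nabla$ for an
invariant metric on $U^*$.

The $K$-invariant homomorphisms $x_0:P \to Q$ are given by six scalars
$\gamma_{ji}$ $(j \ne i)$, the components being
\begin{equation}\label{eq:x0}
\gamma_{ji}\sum_a e_k^a w_a:P_j \to Q_i \quad (\{i,j,k\}=\{1,2,3\}).
\end{equation}
We shall mainly use the following values:
\begin{equation}\label{eq:gamma}
\gamma_{i,i+1}=1,\quad \gamma_{i,i-1}=s \ne 0,\quad \lambda:=s^3.
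\end{equation}

\begin{lem}\label{lem:E0}
Let $x_0$ be given by \eqref{eq:gamma} with $\lambda \ne \pm 1$.
\begin{enumerate}
\item[(1)]
$x_0$ is injective on every fiber. Thus $E_0:=\coker x_0$ is a vector bundle of
rank $3$.
\item[(2)]
Let $\alpha=\alpha_1 \boxtimes \alpha_2 \boxtimes \alpha_3$, where
$\alpha_i \in \Pic^0(C)$ are nontrivial. Then
$H^*(X_0,E_0 \otimes H^t \otimes \alpha)=0$ for $t=-1,0,1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We trivialize the $L_i$ at a point and set $o_k:=\sum_a e_k^aw_a \in U^*$.
This vector is nonzero since $L$ is globally generated.
An element $(c_1,c_2,c_3)$ of the kernel satisfies
$s\,c_{i+1}o_{i-1}+c_{i-1}o_{i+1}=0$ for all $i$.
If it is nonzero, then all $c_i$ are nonzero and
$o_{i+1}/c_{i+1}=-s\,o_{i-1}/c_{i-1}$. Hence $(-s)^3=1$, a contradiction.

(2) For $t=0,1$, each line bundle summand of $V \otimes H^t \otimes \alpha$ has
some $\alpha_i$ as an exterior factor, so it has no cohomology.
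For $t=-1$, the summands only have $H^3$. By Serre duality, we need to show that
\begin{equation}\label{eq:dual}
H^0(Q^* \otimes H \otimes \alpha^{-1}) \to
H^0(P^* \otimes H \otimes \alpha^{-1})
\end{equation}
is bijective. We set $M_i:=H^0(C,L \otimes \alpha_i^{-1})$.
The base point free pencil trick gives
$U \otimes M_i \cong H^0(C,L^2 \otimes \alpha_i^{-1})$.
Hence \eqref{eq:dual} is the tensor product of the identity of
$M_1 \otimes M_2 \otimes M_3$ and a map
$$
\bigoplus_i U_i \otimes U \to \bigoplus_j U_{j+1} \otimes U_{j-1},
$$
where $U_i$ is the copy of $U$ on the $i$-th factor.
The component for $i=j+1$ is the identity, that for $i=j-1$ is $s$ times the
flip, and that for $i=j$ is zero. So on $\Sym^2U$ and $\bigwedge^2U$ we get
$3 \times 3$ circulant matrices of determinants $1+\lambda$ and $1-\lambda$.
\end{proof}

\subsection{The cohomology algebra}

Let $z_1,z_2,z_3$ be the linear coordinates on $X_0$ given by a fixed one on
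$C$, and set $\theta_i:=d\bar{z}_i$.
Let $\g$ be the algebra of $K$-invariant $(0,*)$-forms with values in $\End V$.
We grade it by the total degree and use the Koszul sign rule.
Brackets denote graded commutators.
Let $R$ be the cohomology algebra of $\g$ for $d:=[\bar{\partial},\;\;]$.
We write $x \in R^1$ as $x_0+x_1+x_2$, where the index is the degree as a form.
Thus $x_0$ maps $P$ to $Q$, $x_1$ preserves $P$ and $Q$, and $x_2$ maps $Q$ to
$P$.

We set $\str:=\tr_P-\tr_Q$. Let $\tau:R^3 \to \C$ be the coefficient of
$\theta_1\theta_2\theta_3$ in $\str$. It vanishes on brackets.
By Serre duality, $(a,b) \mapsto \tau(ab)$ is a perfect pairing of $R^i$ and
$R^{3-i}$.

Let $D_i \in \End V$ act on each summand by the exponent of $L_i$, which is $0$
or $-1$. Then
\begin{equation}\label{eq:str}
\str 1=-3,\quad \str D_i=0,\quad \str D_iD_j=1 \quad (i \ne j).
\end{equation}
By the K\"{u}nneth formula, a component of a class which changes the exponent of
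$L_i$ has its $i$-th factor in $H^0(C,L)$ or $H^1(C,L^{-1})$. Both spaces are
killed by $\theta_i$. Hence $D_i\theta_i$, as well as $\theta_i$, is in the
graded center of $R$.

For a $3 \times 3$ matrix $m$, we set
\begin{equation}\label{eq:kappa}
\kappa(m):=-\sum_{j \ne k}m_{jk}D_j\theta_j\theta_k.
\end{equation}
This is central in $R$. We shall see that it is the obstruction to deforming $V$
in the direction $m$. From now on, $(\ell,j,k)$ denotes a cyclic permutation of
$(1,2,3)$. Let $m_0$ be the matrix with diagonal entries 0 and all other entries
2. Then
$$
\kappa_0:=\kappa(m_0)=-2\sum_\ell (D_j-D_k)\theta_j\theta_k.
$$
If $x \in R^1$ satisfies $x^2+\kappa_0=0$, then $d_x:=[x,\;\;]$ is a
differential on $R$. The rest of this section is devoted to the next result.

\begin{prop}\label{prop:solution}
There is $x \in R^1$ with $x^2+\kappa_0=0$ such that the following hold.
\begin{enumerate}
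\item[(1)]
$x_0$ is given by \eqref{eq:gamma} with $\lambda=(4+3\sqrt{-1})/5$.
\item[(2)]
The six classes $\theta_j\theta_k$ and $(D_j+D_k)\theta_j\theta_k$ form a basis
of $H^2(R,d_x)$.
\end{enumerate}
\end{prop}

The solutions of $x^2+\kappa_0=0$ are the critical points of the function
\begin{equation}\label{eq:S}
S(x):=\tau\bigl(\tfrac{1}{3}x^3+\kappa_0x\bigr)=W(x_1)+\tau([x_0,x_1]x_2),\quad
W(x_1):=\tau\bigl(\tfrac{1}{3}x_1^3+\kappa_0x_1\bigr)
\end{equation}
on $R^1$. Here $x_2$ is a Lagrange multiplier for the condition $[x_0,x_1]=0$.
We first make this condition explicit.

We write $x_1=\sum_\ell \theta_\ell Y_\ell$, and suppress $\theta_\ell$ when we
multiply the $Y_\ell$. Let $\theta_\ell\xi_{\ell,a}$ $(a=1,2)$ be the basis of
$H^1(C,L^{-1})$ on the $\ell$-th factor such that
$e_\ell^a \xi_{\ell,b}=\delta^a_b$ in cohomology.
By the K\"{u}nneth formula and Schur's lemma, $Y_\ell$ has exactly the following
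components:
\begin{equation}\label{eq:components}
\begin{array}{lll}
P_i \to P_i, \quad Q_i \to Q_i: & \text{scalars } p_i,\; q_i & (i=1,2,3),\\[2pt]
P_\ell \to P_i: & \pi_i\sum_a \xi_{\ell,a}e_i^a & (i=j,k),\\[2pt]
Q_i \to Q_\ell: &
w_d \mapsto \sum_{a,b,c}(y_i)^{ac}_{bd}\,\xi_{\ell,a}e_i^bw_c & (i=j,k).
\end{array}
\end{equation}
Here $\pi_i$ is a scalar, and
$y_i:w_b \otimes w_d \mapsto \sum (y_i)^{ac}_{bd}\,w_a \otimes w_c$ is a
$K$-invariant endomorphism of $U^* \otimes U^*$.
We omit the dependence of these coefficients on $\ell$.
The space $U^* \otimes U^*$ is the sum of the four distinct characters of $K$,
three of which make up $\Sym^2U^*$. So $y_i$ is diagonal, and we can write it
uniquely as
$$
y_i=t_i+r_i\rho+\zeta_i,
$$
where $t_i,r_i$ are scalars, $\rho$ is the flip, and $\zeta_i$ is diagonal,
traceless and zero on $\bigwedge^2U^*$.

\begin{lem}\label{lem:closed}
The condition $[x_0,x_1]=0$ is equivalent to the following equations for each
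$\ell$, together with the first two with $j$ and $k$ interchanged:
\begin{equation}\label{eq:closed}
\begin{split}
\gamma_{j\ell}(p_j-q_\ell)&=\gamma_{jk}(t_k+2r_k),\\
\gamma_{\ell j}(q_j-p_\ell)&=\gamma_{kj}\pi_k,\\
\gamma_{\ell j}y_j+\gamma_{\ell k}y_k\rho&=
\gamma_{j\ell}\pi_j+\gamma_{k\ell}\pi_k\rho.
\end{split}
\end{equation}
If all $\gamma_{ji}$ are nonzero, then $x_1 \mapsto [x_0,x_1]$ is surjective onto
$H^1(X_0,P^* \otimes Q)^K$.
\end{lem}

\begin{proof}
The $\theta_\ell$-part of $H^1(X_0,P^* \otimes Q)^K$ has a one dimensional
component for each of $P_j \to Q_\ell$, $P_k \to Q_\ell$, $P_\ell \to Q_j$,
$P_\ell \to Q_k$, and a four dimensional one for $P_\ell \to Q_\ell$.
We compare $Y_\ell x_0$ and $x_0Y_\ell$ on them.

For $P_j \to Q_\ell$, besides the diagonal terms there is the path through
$Q_k$. It gives the contraction $\sum_a(y_k)^{ac}_{ba}$. By Schur's lemma this
is the scalar $\frac{1}{2}\tr(y_k\rho)=t_k+2r_k$, and we get the first equation.
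For $P_\ell \to Q_j$, the only nondiagonal path is through $P_k$, which gives
the second. For $P_\ell \to Q_\ell$, we take the coefficient of
$\xi_{\ell,a}e_j^be_k^dw_c$. The paths through $Q_j,Q_k,P_j,P_k$ give the four
terms of the third equation.

With arbitrary constant terms added, the third equation can be solved for $y_j$,
and then the others for $p_j,p_k,q_j,q_k$. This proves the surjectivity.
\end{proof}

\subsection{A nondegenerate critical point}

Let $N$ be the set of pairs $(x_0,x_1)$ such that all $\gamma_{ji}$ are nonzero
and $[x_0,x_1]=0$. Each $Y_\ell$ has 16 coefficients subject to 8 independent
equations. Hence $N$ is a manifold of dimension $6+24=30$.
Let $\Sigma \subset N$ be the subset where $x_0$ has the form \eqref{eq:gamma}
and, for each $\ell$,
\begin{equation}\label{eq:slice}
r_j=r_k=p_\ell=q_\ell=0.
\end{equation}
On $\Sigma$, the solutions of \eqref{eq:closed} are
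\begin{equation}\label{eq:param}
\begin{aligned}
\pi_j&=f, & y_j&=s(f+\zeta), & p_j&=g/s, & q_j&=s^2g,\\
\pi_k&=sg, & y_k&=g-\zeta, & p_k&=s^2f, & q_k&=f/s,
\end{aligned}
\end{equation}
where $f,g$ are scalars and $\zeta$ is diagonal, traceless and zero on
$\bigwedge^2U^*$. Below, $f_\ell,g_\ell,\zeta_\ell$ denote these parameters for
$Y_\ell$. In particular $\Sigma$ is a submanifold of dimension 13.

\begin{lem}\label{lem:slice}
A critical point of $W_{|\Sigma}$ is a critical point of $W_{|N}$.
\end{lem}

\begin{proof}
The derivative of $W$ in a direction $\dot{x}_1$ is
$\tau((x_1^2+\kappa_0)\dot{x}_1)$. It vanishes in the following directions, all
of which are tangent to $N$.
\begin{enumerate}
\item[(i)]
Conjugation by scalars on the six summands $P_i,Q_i$. This preserves $W$.
The maps \eqref{eq:x0} form a hexagon. So the orbits on the $\gamma_{ji}$ are
the level sets of $\prod_i \gamma_{i,i-1}/\gamma_{i,i+1}$, and they are
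transverse to the curve \eqref{eq:gamma}.
\item[(ii)]
$\dot{x}_0=0$ and $\dot{x}_1=[x_0,h]$ with $h \in H^1(X_0,Q^* \otimes P)^K$.
The derivative vanishes because $x_0$ commutes with $x_1^2+\kappa_0$.
This space has a basis consisting of the six maps
$w_a \mapsto \theta_\ell\xi_{\ell,a}$ from $Q_j$ to $P_k$ and from $Q_k$ to
$P_j$. Each of them changes exactly one of the six coefficients $r_j,r_k$,
through its composition with $P_k \to Q_\ell$ or $P_j \to Q_\ell$.
\item[(iii)]
$\dot{x}_0=0$ and $\dot{x}_1=\theta_\ell$ or $D_\ell\theta_\ell$.
Since $\dot{x}_1$ is central, $x_1^2\dot{x}_1=\frac{1}{2}[x_1,x_1\dot{x}_1]$.
Moreover $\tau(\kappa_0\dot{x}_1)=0$ by \eqref{eq:str}.
These directions move $p_\ell$ and $q_\ell$ independently and fix $r_j,r_k$.
\end{enumerate}
Using (i), (ii) and (iii) in this order, we can move any tangent vector of $N$
into the tangent space of $\Sigma$.
\end{proof}

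\begin{lem}\label{lem:critical}
$W_{|\Sigma}$ has a nondegenerate critical point with
$\lambda=(4+3\sqrt{-1})/5$.
\end{lem}

\begin{proof}
We have $\frac{1}{3}\tau(x_1^3)=\str(Y_1Y_2Y_3-Y_1Y_3Y_2)$.
The purely diagonal terms cancel. By \eqref{eq:components}, the remaining closed
paths in $P$ and in $Q$ are the two triangles, and the loops of length two with
one diagonal term inserted. A closed path in $P$ contributes the factor
$\dim U=2$. A closed path in $Q$ contributes the trace on $U^* \otimes U^*$ of
the product of its tensors $y_i$. Hence \eqref{eq:param} gives
\begin{align*}
\tr_P&=2\Bigl(\lambda g_1g_2g_3-f_1f_2f_3+
\sum_\ell f_jg_k(\lambda f_\ell-g_\ell)\Bigr),\\
\tr_Q&=\tr\Bigl(\lambda\prod_\ell(f_\ell+\zeta_\ell)
-\prod_\ell(g_\ell-\zeta_\ell)+
\sum_\ell(f_j+\zeta_j)(g_k-\zeta_k)(\lambda g_\ell-f_\ell)\Bigr).
\end{align*}
We set $u_\ell:=g_\ell+f_\ell$ and $v_\ell:=g_\ell-f_\ell$.
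The terms of $\tr_P-\tr_Q$ without $\zeta$ are
\begin{multline*}
2(\lambda+2)\Bigl(g_1g_2g_3+\sum_\ell g_\ell f_jf_k\Bigr)
-2(2\lambda+1)\Bigl(f_1f_2f_3+\sum_\ell f_\ell g_jg_k\Bigr)\\
=(1-\lambda)u_1u_2u_3+3(1+\lambda)v_1v_2v_3.
\end{multline*}
The terms linear in $\zeta$ vanish, and the others are
$(1+\lambda)\tr(\sum_\ell v_\ell\zeta_j\zeta_k-\zeta_1\zeta_2\zeta_3)$.
For the linear part of $W$, we get
$$
\tau(\kappa_0x_1)=-2\sum_\ell\bigl((p_j-p_k)+2(q_j-q_k)\bigr)
=\frac{1}{s}\sum_\ell\bigl((1-\lambda)u_\ell-3(1+\lambda)v_\ell\bigr).
$$

We choose a local branch of $s^{1/2}$, and set $\sigma:=s^{3/2}$ and
$a_\ell:=s^{1/2}u_\ell$. Let $b_{\ell\nu}$ $(\nu=1,2,3)$ be the eigenvalues of
$s^{1/2}(v_\ell-\zeta_\ell)$ on the three characters in $\Sym^2U^*$.
Then $(\sigma,a_\ell,b_{\ell\nu})$ are local coordinates on $\Sigma$, and
\begin{equation}\label{eq:W}
W=(\sigma^{-1}-\sigma)\Bigl(a_1a_2a_3+\sum_\ell a_\ell\Bigr)+
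(\sigma^{-1}+\sigma)\sum_{\nu=1}^3
\Bigl(b_{1\nu}b_{2\nu}b_{3\nu}-\sum_\ell b_{\ell\nu}\Bigr).
\end{equation}
The four cubics in \eqref{eq:W} have nondegenerate critical points at
$a_\ell=\sqrt{-1}$ and $b_{\ell\nu}=-1$. There
$$
W=2(3+\sqrt{-1})\sigma^{-1}+2(3-\sqrt{-1})\sigma.
$$
This function of $\sigma$ has a nondegenerate critical point with
$$
\lambda=\sigma^2=\frac{3+\sqrt{-1}}{3-\sqrt{-1}}=\frac{4+3\sqrt{-1}}{5}.
$$
At the resulting point of $\Sigma$, the Hessian of \eqref{eq:W} is block
diagonal. Since $\sigma^{-1} \pm \sigma \ne 0$, all five blocks are invertible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:solution}]
By Lemma \ref{lem:slice} and Lemma \ref{lem:critical}, $W_{|N}$ has a critical
point satisfying (1) whose Hessian has nullity at most $30-13=17$.
By Lemma \ref{lem:closed}, $c:=[x_0,x_1]$ is part of a local coordinate system
on the space of pairs $(x_0,x_1)$. After translating $x_2$ by a function of
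$(x_0,x_1)$, \eqref{eq:S} becomes the sum of $W_{|N}$ and the nondegenerate form
$\tau(cx_2)$. Hence our point lifts to a critical point $x$ of $S$ with the same
nullity. The Hessian of $S$ is $d_x:R^1 \to R^2 \cong (R^1)^*$, so the space of
1-cocycles has dimension at most 17.

The space $R^0$ has dimension 12. It consists of the scalars in (i) and the
classes $h$ in (ii) of the proof of Lemma \ref{lem:slice}.
If an element is killed by $d_x$, then its six scalars are equal, because the
hexagon is connected. Then $[x_0,h]=0$, and $h=0$ by (ii).
Hence $\dim d_x(R^0)=11$ and $\dim H^1(R,d_x) \leq 6$.

The trace $\tau$ induces a perfect pairing of $H^1(R,d_x)$ and $H^2(R,d_x)$.
The six classes in (2) are cocycles, since they are central.
By \eqref{eq:str}, their pairing with the cocycles
$\theta_\ell,D_\ell\theta_\ell$ is diagonal with entries $-3$ and $2$.
Therefore they form a basis of $H^2(R,d_x)$.
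\end{proof}

\section{Deformation to a general abelian threefold.}\label{sect:deform}

\subsection{Lifting the solution}

The curvature of $\nabla$ is $c\sum_iD_i\,dz_i \wedge d\bar{z}_i$ for a constant
$c \ne 0$. For a small $3 \times 3$ matrix $\mu$, let $X_\mu$ be the real torus
$X_0$ with the complex structure whose $(0,1)$-vector fields are spanned by
$$
Z_j:=\frac{\partial}{\partial\bar{z}_j}+
c^{-1}\sum_i\mu_{ij}\frac{\partial}{\partial z_i}.
$$
We identify $\theta_1,\theta_2,\theta_3$ with the dual frame of $(0,1)$-forms,
and set $\bar{\partial}_\mu:=\sum_j\theta_j\nabla_{Z_j}$.
The value of the curvature on $(Z_j,Z_k)$ is $\mu_{kj}D_k-\mu_{jk}D_j$. Hence
\begin{equation}\label{eq:curv}
\bar{\partial}_\mu^2=\kappa(\mu).
\end{equation}
The same computation shows that $H$ has type $(1,1)$ on $X_\mu$ if and only if
$\mu$ is symmetric. In this case $H$ is an ample line bundle on $X_\mu$.
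The small symmetric matrices $\mu$ give a chart of the Siegel space.

We fix $x$ as in Proposition \ref{prop:solution}. By the Hodge decomposition on
$X_0$, we have $\g=R \oplus \im d \oplus \im d^*$, where $R$ is identified with
the space of harmonic forms. Products are now taken in $\g$.

\begin{prop}\label{prop:lift}
Let $\epsilon>0$ be sufficiently small and let $m$ be a symmetric matrix
sufficiently close to $m_0$. Then there are a skew-symmetric matrix $m'$, a
constant scalar $(0,2)$-form $\beta$ and a smooth $\delta \in \g^1$ such that
\begin{equation}\label{eq:flat}
(\epsilon^{-1}\bar{\partial}_\mu+\delta)^2=\beta,\quad \mu:=\epsilon^2(m+m').
\end{equation}
As $(\epsilon,m) \to (0,m_0)$, we have $m' \to 0$, and $\delta \to x$ in the
$C^2$-topology.
\end{prop}

\begin{proof}
We write $[\bar{\partial}_\mu,\;\;]=d+\epsilon^2d'$, where $d'$ is a first order
operator depending linearly on $m+m'$.
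We look for $\delta$ in the form $x'+\epsilon y$ with $x' \in R^1$ and
$y \in \g^1 \cap \im d^*$. By \eqref{eq:curv}, the difference of the two sides
of \eqref{eq:flat} is
$$
\Phi:=dy+\delta^2+\kappa(m+m')-\beta+\epsilon d'\delta.
$$
We complete the space of $y$ in the Sobolev norm $\|\;\|_7$ and $\g^2$ in the
norm $\|\;\|_6$. Then $\Phi$ is a continuous polynomial map of
$(\epsilon,m,x',y,m',\beta)$, which is also defined for $\epsilon=0$.

Let $Z \subset R^2$ be the kernel of $d_x$, and choose a complement $Z'$ of $Z$
in $R^2$. We first solve the components of $\Phi=0$ in $Z \oplus \im d$.
Since $x^2+\kappa_0$ is $d$-exact, there is $y^0 \in \im d^*$ such that $\Phi$
vanishes at $(0,m_0,x,y^0,0,0)$. At this point, the derivative in the last four
variables is
$$
(\dot{x},\dot{y},\dot{m}',\dot{\beta}) \mapsto
d\dot{y}+[x,\dot{x}]+\kappa(\dot{m}')-\dot{\beta}.
$$
The first term fills $\im d$. The harmonic part of the rest is
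$d_x\dot{x}+\kappa(\dot{m}')-\dot{\beta}$. Since
$\kappa(\dot{m}')=-\sum_\ell\dot{m}'_{jk}(D_j+D_k)\theta_j\theta_k$, it fills
$Z$ by Proposition \ref{prop:solution} (2). So the derivative is surjective onto
$Z \oplus \im d$, and its kernel is finite dimensional.
The implicit function theorem gives $(x',y,m',\beta)$, depending continuously on
$(\epsilon,m)$, such that
$$
\Phi=\Phi_1+\Phi_2,\quad \Phi_1 \in Z',\quad \Phi_2 \in \im d^*.
$$

We next show that $\Phi=0$. The operator
$\epsilon^{-1}\bar{\partial}_\mu+\delta$ commutes with its square and with
$\beta$. Hence
\begin{equation}\label{eq:Bianchi}
d\Phi_2=-\epsilon\bigl([\delta,\Phi]+\epsilon d'\Phi\bigr).
\end{equation}
The elliptic estimate for $d$ on $\im d^*$ gives
$\|\Phi_2\|_6 \leq M\epsilon\|\Phi\|_6$ for a constant $M$.
We take the harmonic part of \eqref{eq:Bianchi} and divide it by $\epsilon$.
Then we see that $d_x\Phi_1$ is the harmonic part of
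$$
-[x,\Phi_2]-[\delta-x,\Phi]-\epsilon d'\Phi.
$$
Since $d_x$ is injective on the finite dimensional space $Z'$, we get
$$
\|\Phi\|_6 \leq M'(\epsilon+\|\delta-x\|_7)\|\Phi\|_6
$$
for a constant $M'$. Therefore $\Phi=0$ for $(\epsilon,m)$ close to $(0,m_0)$.

Finally, $d^*y=0$ and $(d+\epsilon^2d')y$ is a polynomial in $y$ with smooth
coefficients. This system has an injective symbol for small $\epsilon$, so $y$
is smooth by elliptic regularity. The convergence in $C^2$ follows from the
Sobolev embedding in real dimension 6.
\end{proof}

\begin{prop}\label{prop:bundle}
For $(\epsilon,m)$ close to $(0,m_0)$ as in Proposition \ref{prop:lift}, the
following hold.
\begin{enumerate}
\item[(1)]
$\beta=0$ and $m'=0$. In particular $\mu=\epsilon^2m$.
\item[(2)]
There are a $K$-equivariant holomorphic vector bundle $E$ of rank $3$ on $X_\mu$
and $\alpha \in \Pic^0(X_\mu)$ such that $E \otimes H^2 \otimes \alpha$ is an
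Ulrich bundle.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We write $\delta=\delta_0+\delta_1+\delta_2$ according to the degree as a
form. By Lemma \ref{lem:E0} (1), $\delta_0:P \to Q$ is injective on every fiber.
Let $E$ be the smooth $K$-equivariant bundle $Q/\delta_0(P)$.
We set $\bar{D}:=\bar{\partial}_\mu+\epsilon\delta_1$.
The components of \eqref{eq:flat} of degrees 1 and 2 as forms are
$$
[\bar{D},\delta_0]=0,\quad
\bar{D}^2+\epsilon^2[\delta_0,\delta_2]=\epsilon^2\beta.
$$
Hence $\bar{D}$ induces a $K$-invariant Cauchy--Riemann operator on $E$ whose
square is $\epsilon^2\beta$. By \eqref{eq:ch}, $\det E$ is topologically
trivial. So the constant form $3\epsilon^2\beta$ is $\bar{\partial}$-exact on
$X_\mu$, which implies $\beta=0$. Thus $E$ is a holomorphic vector bundle.

Now $\ch_2(E)=-H^2/2$ has type $(2,2)$ on $X_\mu$. We represent $H$ by a
constant form and take the $(1,3)$-part of $H^2$. This gives
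$H^{1,1} \wedge H^{0,2}=0$. For small $\mu$, $H^{1,1}$ is a K\"{a}hler form.
By the hard Lefschetz theorem in dimension 3, $H^{0,2}=0$.
Therefore $\mu$ is symmetric and $m'=0$.

(2) We take $\alpha$ as in Lemma \ref{lem:E0} (2), and regard it as a flat
unitary line bundle on the real torus. We identify both $E$ and $E_0$ with the
orthogonal complement of $x_0(P)$ in $Q$. As $(\epsilon,m) \to (0,m_0)$, the
coefficients of the Cauchy--Riemann operator of $E$ converge in $C^1$ to those
of $E_0$. For $t=-1,0,1$, consider the operator
$\bar{\partial}+\bar{\partial}^*$ of the Dolbeault complex of
$E \otimes H^t \otimes \alpha$, formed with fixed metrics, from the first
Sobolev space to $L^2$. It converges in norm to the operator for $E_0$, which is
invertible by Lemma \ref{lem:E0} (2). Hence it is invertible, and
$H^*(X_\mu,E \otimes H^t \otimes \alpha)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}

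\begin{thm}\label{thm:exist}
A general polarized abelian threefold of type $(d_1,d_2,d_3)$ has an Ulrich
bundle of rank $r$, where
\begin{enumerate}
\item[(1)]
$r=3$ if $d_2$ is even,
\item[(2)]
$r=6$ if $d_2$ is odd and $d_3$ is even,
\item[(3)]
$r=12$ if $d_3$ is odd.
\end{enumerate}
\end{thm}

\begin{proof}
We fix a small $\epsilon$ and vary $m$ in Proposition \ref{prop:bundle}.
Then $\mu=\epsilon^2m$ fills a nonempty open subset $\Omega$ of the Siegel
space. The bundles $E$ are algebraic by GAGA.

Let $K_0 \subset K$ be the subgroup generated by one of the two chosen
generators. Since this generator lifts to an involution of $L$, the line bundle
$H$ descends to $X_\mu/K_0$. The lattice of this quotient is obtained by adding
half of a primitive vector, so the descended polarization has type $(1,2,2)$.
The bundle $E$ descends since it is $K$-equivariant, and $\alpha$ descends since
the pull-back is surjective on $\Pic^0$.
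By Lemma \ref{lem:isogeny} (1), we get Ulrich bundles of rank 3 for the type
$(1,2,2)$ over $\Omega$.

We set $d_i':=\operatorname{lcm}(2,d_i)$.
A symplectic lattice of type $(d_1,d_2',d_3')$ is a sublattice of one of type
$(1,2,2)$. It is also a sublattice of index $d_2'd_3'/(d_2d_3)=r/3$ of one of
type $(d_1,d_2,d_3)$. These inclusions identify the three Siegel spaces and
define isogenies compatible with the polarizations.
We apply Lemma \ref{lem:isogeny} (1), pulling back by the first isogeny and
pushing forward by the second. This gives Ulrich bundles of rank $r$ for the
type $(d_1,d_2,d_3)$ over $\Omega$. Lemma \ref{lem:isogeny} (2) completes the
proof.
\end{proof}

\begin{cor}\label{cor:ranks}
Let $(X,H)$ be a very general polarized abelian threefold with
$d_2 \equiv \pm 2 \pmod 6$. Then the ranks of Ulrich bundles on $(X,H)$ are
exactly the positive multiples of $3$.
\end{cor}

\begin{proof}
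By Proposition \ref{prop:lower} with $n=p=3$, every rank is divisible by 3.
Direct sums of the bundle in Theorem \ref{thm:exist} (1) realize all positive
multiples of 3.
\end{proof}

\end{document}
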